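\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dgm}{\operatorname{dgm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{A Short Proof of the Minimax Rate for Persistence Diagrams of Piecewise Hölder-continuous Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henneuse showed that the persistence diagram of a piecewise Hölder-continuous regression function, whose discontinuities lie on a hypersurface of positive reach, is estimated by the diagram of a histogram at the minimax rate of the Hölder classes. We give a short proof of this theorem, for the same estimator and the same signals, in all dimensions and homological degrees, and with the same sub-Gaussian tail. Near each discontinuity, the signal is almost nonincreasing along some coordinate direction. Averaging over the cubes of a grid preserves this property. Adding up these directions gives a single explicit map, which interleaves the sublevel sets of the signal and of its noiseless histogram at all levels and in both directions.
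\end{abstract}

\section*{Introduction}
A signal with jumps of unknown location cannot be recovered in sup-norm from noisy samples, since the samples do not determine the exact position of a jump. Some features of the signal are insensitive to this position, and one may hope to estimate them as accurately as for a continuous signal. The persistence diagram, which records the births and deaths of homology classes along the sublevel sets, is such a feature.

For continuous signals, rates for the diagram follow from sup-norm rates and the stability theorem of \citet{CSEH}. In nonparametric regression this was done by \citet{BCKL} and \citet{CBK}. In the same way, \citet{Heiss} bound the effect of voxel averaging on the diagram by the oscillation of the signal over a voxel, a quantity that does not tend to zero at a jump. \citet{BMT} allow much rougher signals by using image persistence, without obtaining rates.

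The first rates for signals with jumps are, to our knowledge, due to \citet{H24a}, who showed that a plain histogram attains the Hölder rate when the discontinuity set has positive reach. His proof constructs two families of deformation retractions, indexed by the level, on modified sublevel sets. It then verifies their continuity case by case, and controls the histogram along their trajectories by approximating the discontinuity set with hyperplanes and counting design points. His later work weakens the geometric assumption but changes the estimator, and concerns either piecewise constant signals \citep{H24b} or homology in degree zero \citep{H24c}. We know of no other proof of the theorem on histograms. The purpose of this note is to give a simpler one.

\subsection*{Framework}
The setting is that of \citet{H24a}. We write $Q=[0,1]^d$ and $Q^\circ=\,]0,1[^d$. The norm $\|\cdot\|$ is Euclidean, $B(x,r)$ is the open ball of $\R^d$, and $\dist(x,\emptyset)=+\infty$.

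\medskip\noindent\textbf{Regularity assumptions.} Fix $M,L,R>0$ and $0<\alpha\le1$. The class $S_d(M,L,\alpha,R)$ consists of the functions $f:Q\to\R$ with the following properties.
\begin{itemize}
\item[\textbf{A0.}] $|f|\le M$.
\item[\textbf{A1.}] There are finitely many disjoint open subsets $M_i$ of $Q$, the \emph{pieces}, whose closures cover $Q$, and $|f(x)-f(y)|\le L\|x-y\|^\alpha$ whenever $x$ and $y$ lie in the same piece.
\item[\textbf{A2.}] At each $x\in Q$, $f(x)$ is the lower limit of $f(y)$ as $y\to x$ within $\bigcup_iM_i$.
\item[\textbf{A3.}] The set $\Gamma=Q^\circ\cap\bigcup_i\partial M_i$ is a $C^{1,1}$ hypersurface, possibly empty. Its reach is at least $R$, meaning that every point at distance less than $R$ from $\Gamma$ has a unique nearest point in $\Gamma$. All points of $\Gamma$ are at distance at least $R$ from $\partial Q$.\footnote{\citet{H24a} writes this last condition with the symbol of the Hausdorff distance, but explains and uses it as stated here.}
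\end{itemize}
In particular, $\Gamma$ is compact.

\medskip\noindent\textbf{Statistical model.} The data are $X_i=f(x_i)+\sigma\varepsilon_i$, where $x_i$ runs over the $n=N^d$ points of $\{1/N,2/N,\dots,1\}^d$, $\sigma>0$, and the $\varepsilon_i$ are independent $\mathcal N(0,1)$ variables.

\medskip\noindent\textbf{Estimator.} Let $h\le1$ be a positive multiple of $1/N$. We take $1/h$ to be an integer, so that $Q$ is tiled by a family $C_h$ of closed cubes of side $h$; the remark closing Appendix~\ref{app:push} removes this restriction. Each $H\in C_h$ receives the set $P_H$ of its $nh^d$ design points that are not on its lower faces.\footnote{Other conventions for the points on faces work equally well. We only use that $P_H\subset H$, that $P_{H+w}=P_H+w$ for any two cubes $H$ and $H+w$, and that $|P_H|\ge nh^d$.} The histogram and its noiseless version are
\[
\widehat f(x)=\min_{H\in C_h,\,H\ni x}\ \frac1{|P_H|}\sum_{x_i\in P_H}X_i,
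\qquad
g(x)=\min_{H\in C_h,\,H\ni x}\ \frac1{|P_H|}\sum_{x_i\in P_H}f(x_i).
\]
Thus $\{\widehat f\le\lambda\}$ is the union of the closed cubes whose empirical mean is at most $\lambda$, and $\dgm(\widehat f\,)$ is Henneuse's estimator of $\dgm(f)$. The window $h$ will be of order
\[
h_n=\left(\frac{\log n}{n}\right)^{\frac1{d+2\alpha}}.
\]

\subsection*{Contribution}
We reprove Theorems 1--3 of \citet{H24a}, keeping their numbers. Theorem~\ref{thm:tail}, the main one, says that for $h\asymp h_n$ and all $t>0$,
\[
\sup_{f\in S_d(M,L,\alpha,R)}\mathbb P\left(d_b\big(\dgm(\widehat f\,),\dgm(f)\big)\ge t\,h_n^\alpha\right)\le C_0e^{-C_1t^2}.
\]
The risk is therefore $O(h_n^\alpha)$ (Theorem~\ref{thm:mean}), and no estimator has a better rate (Theorem~\ref{thm:lower}).

The new idea is to move points along \emph{coordinate} directions transverse to $\Gamma$, rather than along its normals. Cubes that follow one another in such a direction are translates of each other in that same direction, so an inequality for $f$ passes to $g$ term by term. As a result, one map $x\mapsto x+v(x)$, independent of the level and visibly continuous, replaces both families of retractions. We need no modified sublevel sets and no count of design points near $\Gamma$.

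Several ingredients are classical. Gluing local transverse directions into a vector field is a standard device for rough domains \citep[see][]{BZ}. Obtaining an interleaving from homotopies that raise a function by a controlled amount is the principle behind the persistent homotopy type distance of \citet{FLM}. The lower bound is the usual test of one hypothesis against a mixture \citep[Chapter~2]{Tsybakov}. No result of \citet{H24a} is used.

Section~\ref{sec:background} recalls the stability theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} treat the upper and lower bounds, and Section~\ref{sec:discussion} compares the two proofs. The two lemmas behind the upper bound are proved in Appendix~\ref{app:lemmas}, from standard consequences of the assumptions that are checked in Appendix~\ref{app:claims}.

\section{Topological background}
\label{sec:background}
Homology is singular, with coefficients in a field. For $u:Q\to\R$ and a degree $s$, the spaces $H_s(\{u\le\lambda\})$, $\lambda\in\R$, together with the maps induced by inclusion, form a \emph{persistence module}. A module is \emph{$q$-tame} if its map from level $\lambda$ to level $\lambda'$ has finite rank whenever $\lambda<\lambda'$, and it then has a persistence diagram. We call $u$ $q$-tame if its modules are $q$-tame in all degrees. We write $\dgm(u)$ for the collection of its diagrams, and $d_b$ for the supremum over the degrees of the bottleneck distance. The functions $\widehat f$ and $g$ are $q$-tame, because their sublevel sets are finite cubical complexes.

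Two modules $\mathbb V$ and $\mathbb W$ are \emph{$\beta$-interleaved} if there are linear maps $\mathbb V_\lambda\to\mathbb W_{\lambda+\beta}$ and $\mathbb W_\lambda\to\mathbb V_{\lambda+\beta}$ that commute with the maps of the modules, and whose two composites are the maps of the modules from level $\lambda$ to level $\lambda+2\beta$.

\medskip\noindent\textbf{Algebraic stability} \citep{CCGGO,CdSGO}\textbf{.} \emph{The diagrams of two $\beta$-interleaved $q$-tame modules are at bottleneck distance at most $\beta$.}

\medskip\noindent Applied to inclusions of sublevel sets, this gives sup-norm stability: $d_b(\dgm(u),\dgm(u'))\le\sup_Q|u-u'|$ for $q$-tame functions $u$ and $u'$, continuous or not.

\section{Upper bounds}
\label{sec:upper}
Fix $f\in S_d(M,L,\alpha,R)$. Let $E$ be the set of the $2d$ vectors of the canonical basis of $\R^d$ and their opposites, and put
\[
h_0=\frac{R}{216\,d^2},\qquad \beta=108\,d^{5/2}Lh^\alpha .
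\]

\noindent\textbf{Proof outline.}
\begin{itemize}
\item Near each point of $\Gamma$, some $e\in E$ crosses $\Gamma$ from the side where $f$ is higher to the side where it is lower (Lemma~\ref{lem:direction}).
\item A sum of these directions, with cutoffs, moves points without raising $f$ or $g$ by more than $\beta$, and carries them clear of the jump (Lemma~\ref{lem:push}).
\item This motion is an interleaving between $f$ and $g$ (Proposition~\ref{prp:bias}). The noise $\widehat f-g$ is then small in sup-norm.
\end{itemize}

\begin{lmm}
\label{lem:direction}
Let $0<r\le R/(12\sqrt d)$. For each $p\in\Gamma$ there is $e(p)\in E$ such that, for all $y,z\in B(p,r)$ and $\rho>0$,
\begin{equation}
\label{eq:cone}
\|z-y-\rho\,e(p)\|<\frac{\rho}{2\sqrt d}\quad\Longrightarrow\quad f(z)\le f(y)+2Lr^\alpha .
\end{equation}
\end{lmm}

The proof is in Appendix~\ref{app:direction}. Now suppose that $h\le h_0$. Put $\ell=6dh$ and apply the lemma with $r=3\sqrt d\,\ell$, which is at most $R/(12\sqrt d)$. For $e\in E$, let $\Gamma_e=\{p\in\Gamma:e(p)=e\}$, and define
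\[
\rho_e(x)=\max\big(0,\ \ell-\dist(x,\Gamma_e)\big),\qquad
v(x)=\sum_{e\in E}\rho_e(x)\,e,\qquad
\Phi_t(x)=x+t\,v(x).
\]
Each $\rho_e$ is $1$-Lipschitz, however irregular the choice of $p\mapsto e(p)$ may be. Hence $\Phi_t(x)$ is continuous in $(t,x)$.

\begin{lmm}
\label{lem:push}
Let $h\le h_0$. For all $t\in[0,1]$, $\Phi_t$ maps $Q$ into $Q$, and
\begin{align}
f\circ\Phi_t&\le f+\beta, & g\circ\Phi_t&\le g+\beta, \label{eq:same}\\
g\circ\Phi_1&\le f+\beta, & f\circ\Phi_1&\le g+\beta. \label{eq:cross}
\end{align}
\end{lmm}

The proof is in Appendix~\ref{app:push}. These four inequalities bound the error of the noiseless histogram.

\begin{prp}
\label{prp:bias}
The function $f$ is $q$-tame, and $d_b(\dgm(g),\dgm(f))\le\beta$ whenever $h\le h_0$.
\end{prp}
\begin{proof}
Let $h\le h_0$, $\cF_\lambda=\{f\le\lambda\}$ and $\cG_\lambda=\{g\le\lambda\}$. By \eqref{eq:cross}, $\Phi_1$ restricts to maps $\cF_\lambda\to\cG_{\lambda+\beta}$ and $\cG_\lambda\to\cF_{\lambda+\beta}$. Being restrictions of one map, they commute with the inclusions. By \eqref{eq:same}, $(\Phi_t\circ\Phi_t)_{t\in[0,1]}$ is a homotopy of maps $\cF_\lambda\to\cF_{\lambda+2\beta}$ from the inclusion to $\Phi_1\circ\Phi_1$, and likewise for $\cG_\lambda\to\cG_{\lambda+2\beta}$. Homotopic maps agree in homology, so the modules of $f$ and $g$ are $\beta$-interleaved in every degree.

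In particular, $H_s(\cF_\lambda)\to H_s(\cF_{\lambda+2\beta})$ factors through the finite-dimensional space $H_s(\cG_{\lambda+\beta})$. Taking $h=1/N$ with $N$ large makes $\beta$ arbitrarily small, so $f$ is $q$-tame. Algebraic stability now gives the bound.
\end{proof}

\begin{thm}
\label{thm:tail}
Let $\kappa\ge1$. There are $C_0,C_1>0$, depending only on $d,M,L,\alpha,R,\sigma$ and $\kappa$, such that whenever $n\ge2$, $h_n/\kappa\le h\le\kappa h_n$ and $t>0$,
\[
\sup_{f\in S_d(M,L,\alpha,R)}\mathbb P\left(d_b\big(\dgm(\widehat f\,),\dgm(f)\big)\ge t\left(\frac{\log n}{n}\right)^{\frac{\alpha}{d+2\alpha}}\right)\le C_0e^{-C_1t^2}.
\]
\end{thm}
\begin{proof}
Let $A=\max(108\,d^{5/2}L,\ 2M/h_0^\alpha)$. Then $d_b(\dgm(g),\dgm(f))\le Ah^\alpha$. For $h\le h_0$ this is Proposition~\ref{prp:bias}, and for $h>h_0$ it follows from $|f-g|\le2M$. Moreover,
\[
|\widehat f-g|\le Z:=\max_{H\in C_h}\bigg|\frac{\sigma}{|P_H|}\sum_{x_i\in P_H}\varepsilon_i\bigg|.
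\]
Sup-norm stability and the triangle inequality give
\begin{equation}
\label{eq:split}
d_b\big(\dgm(\widehat f\,),\dgm(f)\big)\le Ah^\alpha+Z.
\end{equation}
The maximum $Z$ involves at most $n$ centered Gaussian variables, each of variance at most $\sigma^2/(nh^d)$. Since $nh_n^{d+2\alpha}=\log n$, a union bound yields
\[
\mathbb P\big(Z\ge th_n^\alpha/2\big)\le2n\exp\left(-\frac{nh^dh_n^{2\alpha}t^2}{8\sigma^2}\right)\le2n^{1-ct^2},
\qquad c=\frac1{8\sigma^2\kappa^d}.
\]
Put $t_0=\max(2A\kappa^\alpha,\sqrt{2/c})$ and $C_1=c\log(2)/2$. For $t\ge t_0$, we have $Ah^\alpha\le th_n^\alpha/2$, so by \eqref{eq:split} the probability in the statement is at most $2n^{-ct^2/2}\le2e^{-C_1t^2}$. The choice $C_0=2e^{C_1t_0^2}$ also covers $t<t_0$.
\end{proof}

\begin{thm}
\label{thm:mean}
For $h\asymp h_n$,
\[
\sup_{f\in S_d(M,L,\alpha,R)}\mathbb E\,d_b\big(\dgm(\widehat f\,),\dgm(f)\big)\lesssim\left(\frac{\log n}{n}\right)^{\frac{\alpha}{d+2\alpha}}.
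\]
\end{thm}
\begin{proof}
Integrate the bound of Theorem~\ref{thm:tail} over $t>0$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}
The diagram determines the minimum of the signal, and estimating this minimum already costs $h_n^\alpha$.

\begin{thm}
\label{thm:lower}
With the infimum running over all estimators $\widehat D$,
\[
\inf_{\widehat D}\ \sup_{f\in S_d(M,L,\alpha,R)}\mathbb E\,d_b\big(\widehat D,\dgm(f)\big)\gtrsim\left(\frac{\log n}{n}\right)^{\frac{\alpha}{d+2\alpha}}.
\]
\end{thm}
\begin{proof}
Let $n\ge3$ and $m=\lceil1/h_n\rceil$, so that $m\le\min(N,2/h_n)$. Divide $Q$ into $K=m^d$ equal cubes $Q_1,\dots,Q_K$. With $a=\min\big(L,M,\sigma/\sqrt{6\cdot2^d}\big)$, set
\[
f_0=0,\qquad f_j(x)=-a\,\dist(x,\R^d\setminus Q_j)^\alpha\quad(1\le j\le K).
\]
These functions belong to the class, with a single piece. The degree-zero diagram of $f_j$ has exactly one point at infinity, namely $(\min f_j,+\infty)$. Hence, for $j\ge1$,
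\[
d_b(\dgm(f_j),\dgm(f_0))\ge\theta:=a(2m)^{-\alpha}\ge ah_n^\alpha/4.
\]
Each $Q_j$ contains at most $(2N/m)^d$ design points, and $K\ge(n/\log n)^{1/3}\ge n^{1/6}$. Therefore
\[
\sum_if_j(x_i)^2\le2^da^2nm^{-d-2\alpha}\le\frac{\sigma^2}{6}\log n\le\sigma^2\log K.
\]
Let $\mathbb E_j$ denote expectation under $f_j$, let $\Lambda_j$ be the likelihood ratio of $f_j$ against $f_0$, and let $\Lambda=K^{-1}\sum_{j\ge1}\Lambda_j$. The quantity $\mathbb E_0\Lambda_j\Lambda_k=\exp\big(\sigma^{-2}\sum_if_j(x_i)f_k(x_i)\big)$ equals $1$ for $j\ne k$, and is at most $K$ for $j=k$. So $\mathbb E_0(\Lambda-1)^2\le1$, and $\mathbb E_0\min(1,\Lambda)=1-\frac12\mathbb E_0|\Lambda-1|\ge\frac12$. Writing $T=d_b(\widehat D,\dgm(f_0))$, the triangle inequality gives
\[
\mathbb E_0T+\frac1K\sum_{j\ge1}\mathbb E_j\,d_b\big(\widehat D,\dgm(f_j)\big)
\ge\mathbb E_0\big[T+\Lambda\max(\theta-T,0)\big]
\ge\theta\,\mathbb E_0\min(1,\Lambda)\ge\frac\theta2.
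\]
The risk of $\widehat D$ is thus at least $\theta/4$ at one of $f_0,\dots,f_K$.
\end{proof}

\section{Discussion}
\label{sec:discussion}
The choice of directions accounts for the difference between the two proofs. A path normal to $\Gamma$ can pass between two cubes whose centers differ by a vector almost tangent to $\Gamma$. Their averages cannot then be compared term by term. In the proof of his Lemma~4, \citet{H24a} confines the exceptional design points to slabs of width $O(h^2)$ and bounds their proportion by $O(h)$. A thin slab parallel to a face may, however, contain a whole layer of design points. This is a proportion $1/(Nh)\asymp h^{2\alpha/d}(\log n)^{-1/d}$, which is not $O(h^\alpha)$ when $d\ge3$, so that step seems to need a further argument in those dimensions. The question does not arise here, because $v$ has no component along a coordinate direction almost tangent to $\Gamma$.

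For the same reason, the bound of Proposition~\ref{prp:bias} does not depend on the height of the jumps. If $f$ is constant on each piece, $L$ may be taken arbitrarily small, and the noiseless histogram has exactly the diagram of $f$ as soon as $h\le h_0$. The error is then at most $Z$, which is of order $n^{-1/2}$ for a window of fixed size. We have not tried to optimize the constants.

\appendix
\section{Proofs of the two lemmas}
\label{app:lemmas}
Put $\Omega=Q^\circ\setminus\Gamma$ and $\tau=R/2$. We use four standard consequences of \textbf{A1}--\textbf{A3}, which are checked in Appendix~\ref{app:claims}.
\begin{itemize}
\item[\textbf{F1.}] A connected subset of $\Omega$ lies in a single piece.
\item[\textbf{F2.}] Each $y\in Q$ is the limit of points $y_k\in\Omega$ with $f(y_k)\to f(y)$.
\item[\textbf{F3.}] If a segment $[y,z]\subset Q$ misses $\Gamma$, then $|f(y)-f(z)|\le L\|y-z\|^\alpha$.
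\item[\textbf{F4.}] There is a field of unit normals $(\nu_a)_{a\in\Gamma}$ such that the balls $B_a^\pm=B(a\pm\tau\nu_a,\tau)$ lie in $\Omega$, and $\|\nu_a-\nu_p\|\le\|a-p\|/\tau$ for all $a,p\in\Gamma$.
\end{itemize}

\subsection{Proof of Lemma \ref{lem:direction}}
\label{app:direction}
By \textbf{F1} and \textbf{F4}, each ball $B_p^\pm$ lies in a piece $M^\pm$; the two pieces may coincide. By \textbf{A1}, the restriction of $f$ to $M^\pm$ has a limit $c^\pm$ at $p$, and
\begin{equation}
\label{eq:sides}
|f-c^\pm|\le Lr^\alpha\quad\text{on }M^\pm\cap B(p,r).
\end{equation}
Replacing the field $\nu$ by $-\nu$ if necessary, assume that $c^+\le c^-$. Choose $e(p)\in E$ with $\langle e(p),\nu_p\rangle\ge1/\sqrt d$.

Let $y,z\in B(p,r)$ satisfy the hypothesis of \eqref{eq:cone}. These conditions on $(y,z)$ are open, so by \textbf{F2} we may assume that $y,z\in\Omega$. If $[y,z]$ misses $\Gamma$, then \textbf{F3} gives the result. Otherwise, pick $a\in\Gamma$ strictly between $y$ and $z$, and let $u=(z-y)/\|z-y\|$. The hypothesis gives $\langle z-y,\nu_p\rangle>\rho/(2\sqrt d)$ and $\|z-y\|<3\rho/2$. Hence
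\[
\langle u,\nu_a\rangle\ge\langle u,\nu_p\rangle-\frac r\tau>\frac1{3\sqrt d}-\frac r\tau\ge\frac r\tau .
\]
The point $a\pm tu$ belongs to $B_a^\pm$ for $0<t<2\tau\langle u,\nu_a\rangle$, and so for $0<t<2r$. Thus $z\in B_a^+$ and $y\in B_a^-$. The centers of $B_a^\pm$ and $B_p^\pm$ are at distance at most $2\|a-p\|<2\tau$, so these balls overlap, and $B_a^\pm\subset M^\pm$ by \textbf{F1}. Now \eqref{eq:sides} gives
\[
f(z)\le c^++Lr^\alpha\le c^-+Lr^\alpha\le f(y)+2Lr^\alpha ,
\]
as required.\qed

\subsection{Proof of Lemma \ref{lem:push}}
\label{app:push}
Let $\delta=\sqrt d\,h$ be the diameter of a cube, and let $\eta=2Lr^\alpha$. Note that $L(2\delta)^\alpha\le\eta$ and $(2d+1)\eta\le\beta$. Fix $x\in Q$, and call $e\in E$ \emph{active} if $\rho_e(x)>0$.

If no direction is active, then $\Phi_t(x)=x$ and $\dist(x,\Gamma)\ge\ell$. The cubes containing $x$ miss $\Gamma$, so $|f(x)-g(x)|\le\eta$ by \textbf{F3}, and all the claims hold at $x$. Assume from now on that some direction is active, and set
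\[
V=\{y\in\R^d:\|y-x\|\le\delta\},\qquad
W=\Big\{\sum_{e\text{ active}}t_e\,e\ :\ 0\le t_e\le\ell\Big\}.
\]
For each active $e$ there is $p\in\Gamma_e$ with $\|x-p\|<\ell$. As $\ell+\delta+\sqrt d\,\ell\le r$, we have $V+W\subset B(p,r)\subset Q$. So \eqref{eq:cone} applies on $V+W$ with every active direction. Adding the terms $t_ee$ one at a time raises $f$ by at most $\eta$ at each step, whence
\begin{equation}
\label{eq:box}
f(y+w)\le f(y)+2d\eta\qquad\text{for all }y\in V,\ w\in W.
\end{equation}
Let $H\subset V$ be a cube that attains the minimum defining $g(x)$.

\medskip\noindent\emph{Proof of \eqref{eq:same}.} Since $tv(x)\in W$, we have $\Phi_t(x)\in Q$, and \eqref{eq:box} gives the inequality for $f$. The set $W$ is a product of intervals with endpoints in $\{-\ell,0,\ell\}\subset h\mathbb Z$. So $H+W$ is the union of the cubes $H+w\in C_h$ with $w\in W\cap h\mathbb Z^d$, and one of them contains $\Phi_t(x)$. For this $w$, average \eqref{eq:box} over $y\in P_H$. As $P_H+w=P_{H+w}$, we get $g(\Phi_t(x))\le g(x)+2d\eta$.

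\medskip\noindent\emph{Proof of \eqref{eq:cross}.} We first show that
\begin{equation}
\label{eq:clear}
f(z+v(x))\le f(y)+\beta\qquad\text{for all }y,z\in V.
\end{equation}
If $V$ misses $\Gamma$, then $f(z)\le f(y)+\eta$ by \textbf{F3}, and we conclude by \eqref{eq:box}. Otherwise $V$ meets some $\Gamma_e$, so $\rho_e(x)\ge\ell-\delta\ge5dh$ and
\[
\|z-y\|\le2\delta<\frac{\rho_e(x)}{2\sqrt d}.
\]
Then \eqref{eq:cone} gives $f(z+\rho_e(x)e)\le f(y)+\eta$. Adding the other terms of $v(x)$ one at a time costs at most $(2d-1)\eta$, and \eqref{eq:clear} follows.

A cube $H'$ containing $\Phi_1(x)$ lies in $V+v(x)$. Taking $y=x$ in \eqref{eq:clear} and averaging over $z+v(x)\in P_{H'}$ gives $g(\Phi_1(x))\le f(x)+\beta$. Taking $z=x$ and averaging over $y\in P_H$ gives $f(\Phi_1(x))\le g(x)+\beta$.\qed

\begin{rmk}
If $1/h$ is not an integer, the cubes of side $h$ leave a margin along the upper faces of $Q$. Stretch the last cubes over this margin, keeping their values; the diagrams of the histograms do not change. For $h\le h_0$, the stretched cubes miss all the balls $B(p,r)$, since $2h+r<R$. They therefore occur only in the case with no active direction, where the argument still applies because their diameter is at most $2\delta<\ell$.
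\end{rmk}

\section{Details on claims F1--F4}
\label{app:claims}
\noindent\textbf{F1.} A point of $\Omega$ lies in some $\overline{M_i}$ but not in $\partial M_i$. So the disjoint open sets $M_i$ cover $\Omega$.

\medskip\noindent\textbf{F2.} Assumption \textbf{A2} provides such a sequence in $\bigcup_iM_i$, and by \textbf{A1} its terms can be moved slightly, within their pieces, into $Q^\circ$. They then lie in $\Omega$, because a piece meets no $\partial M_j$.

\medskip\noindent\textbf{F3.} Take $y_k\to y$ and $z_k\to z$ as in \textbf{F2}. Since $\Gamma$ is compact, $[y_k,z_k]\subset\Omega$ for large $k$. Apply \textbf{F1} and \textbf{A1}, and let $k\to\infty$.

\medskip\noindent\textbf{F4.} This fact is well known \citep[see][]{LP}, and we recall the argument. By Theorem~4.18 of \citet{Federer}, the bound on the reach implies that
\[
|\langle p-a,\nu_a\rangle|\le\frac{\|p-a\|^2}{2R}
\]
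for all $a,p\in\Gamma$ and either unit normal $\nu_a$ at $a$. Hence the balls $B_a^\pm$ miss $\Gamma$. They also lie in $B(a,R)\subset Q^\circ$.

By the Jordan--Brouwer theorem, $\R^d\setminus\Gamma$ is the union of two disjoint open sets $U^+$ and $U^-$ that occupy opposite sides of $\Gamma$ at each of its points. (Sort points by the parity of the number of components of $\Gamma$ enclosing them; for $d=1$, alternate the intervals.) Let $\nu_a$ point into $U^+$, so that $B_a^\pm\subset U^\pm$ by connectedness. Then $B_a^\pm$ and $B_p^\mp$ are disjoint, that is, $\|a-p\pm\tau(\nu_a+\nu_p)\|\ge2\tau$. Averaging the squares of these two inequalities gives
\[
\|a-p\|^2\ge\tau^2\big(4-\|\nu_a+\nu_p\|^2\big)=\tau^2\|\nu_a-\nu_p\|^2 .
\]

\end{document}
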